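# Quantum noise in open chaotic systems at all times and all sizes: a sharp diffusion threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider networks of driven anharmonic oscillators, each coupled to a reservoir that produces friction and phase-space diffusion $D$. We prove that the reduced state of any fixed group of oscillators stays close in trace norm to a mixture of Gaussian packets. The error depends neither on time nor on the size of the network. The packets obey an explicit critical width and an explicit limit to their expansion. For potentials with bounded second and third derivatives on a $d$-dimensional lattice, and $D=\hbar^a$, the error vanishes with $\hbar$ if $a<(d+5)/(d+4)$. This exponent is optimal: beyond it we construct a system in which one oscillator acquires Wigner negativity of order one. On arbitrary networks of bounded degree the optimal exponent is $1$, even for smooth potentials. The known condition $D\gg\hbar^{4/3}$ is therefore insufficient when time and size are unrestricted.

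## I. Introduction

Classical instability stretches a wave packet, while a reservoir destroys its coherence over long distances. Zurek and Paz [1] argued that the two effects balance at a critical width of the Wigner function. Bag, Chaudhuri, Ray Chaudhuri and Ray [2] developed a theory of quantum fluctuations about a chaotic path for $N$ degrees of freedom. In it the fluctuations are driven by the curvature of the potential. They obtained a Gaussian distribution, a critical width and a critical limit to the expansion of phase space. Their derivation drops higher orders in $\hbar$, and they point out that it fails at long times.

Rigorous error bounds are much more recent. Hernández, Ranard and Riedel [3,4] showed that the state is close to a mixture of Gaussians which follows the classical Fokker–Planck equation. For $D\le\hbar$ the error in [3] is of order
$$N^{3/2}\,t\,\hbar^2D^{-3/2}.$$
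Related estimates are due to Galkowski and Zworski, Li, and Smith [5]. An example in [6] shows that $D\sim\hbar^{4/3}$ is the true threshold at the Ehrenfest time. All these bounds deteriorate with $t$ and with $N$.

Results uniform in both are known in other settings. González-García et al. [7] proved that strongly dephased fermions remain mixtures of Gaussian states. For bosons they obtained separability under strong noise, and found that exact convex Gaussianity can fail. Exact Wigner positivity under collisional noise is studied in [8].

We address two questions. Does the Gaussian description of quantum noise hold at all times in an arbitrarily large system? If so, how much diffusion does it need? On a $d$-dimensional lattice with $D\le\hbar$, we find that the distance of a local state from the Gaussian mixtures is at most
$$C\left(\frac{\hbar^{d+5}}{D^{d+4}}\,\log^d\frac1\hbar\right)^{1/2}\qquad\text{for all }t\text{ and all }N$$
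(Theorem 1). We then show that the exponent $(d+5)/(d+4)$ cannot be improved (Theorem 2). These statements concern the form of the state. We do not claim that its weights follow the classical Fokker–Planck equation forever.

Several tools are borrowed. Localization of chaotic motion by continuous measurement was studied in [9], and its relation to the Kalman filter in [10]. For linear systems, Diósi and Halliwell and Zoupas [11] used the variance of an annihilation operator to prove convergence to Gaussians. We also use a high-gain observer [12], a Lieb–Robinson argument [13], and the multiplexing of heralded sources [14]. Stretching a packet before applying a nonlinearity comes from [6]. The new ingredients are the inequality (15), which holds for the full nonlinear dynamics, and the construction that matches it.

Section II defines the model. Section III derives the equation for the quantum fluctuations and bounds its error. Section IV gives the example, and Sec. V summarizes the results. A locality estimate is proved in Appendix A.

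## II. A network with dissipation and thermal diffusion

We place oscillators on the $N$ vertices of a graph of degree at most $K$, and write $z=(x,p)$. The Hamiltonian is
$$H=\tfrac12|p|^2+V(x,t),\qquad V=\sum_Z V_Z,\qquad V_Z=Q_Z+U_Z. \tag{1}$$
Here $Z$ runs over sets of pairwise adjacent vertices, single vertices included, and $V_Z$ depends only on $t$ and the positions in $Z$. We assume that

- $Q_Z$ is a polynomial of degree at most two whose second derivatives are bounded by $K$;
- $U_Z$ and its derivatives up to third order are bounded by $K$.

The time dependence is piecewise continuous and otherwise arbitrary. The graph has *dimension* $d$ if every ball of radius $R\ge1$ contains at most $KR^d$ vertices.

Each oscillator is damped as in the master equation of [2]. With $a_j=(x_j+ip_j)/\sqrt{2\hbar}$ and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$,
$$\dot\rho=-\frac i\hbar[H,\rho]+\sum_j\Big[\Big(\frac{2D}\hbar+\frac\gamma2\Big)\mathcal D[a_j]+\Big(\frac{2D}\hbar-\frac\gamma2\Big)\mathcal D[a_j^\dagger]\Big]\rho. \tag{2}$$
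On the Weyl symbol of an observable the dissipator acts as $D\nabla^2-\frac\gamma2z\cdot\nabla$. A reservoir with occupation $\bar n$ has $D=\gamma\hbar(2\bar n+1)/4$. We allow $0<\hbar\le1/3$, $0<D\le1$ and $0\le\gamma\le4D/\hbar$, and define
$$T=1+\frac\hbar D,\qquad \tau=T\log\frac1\hbar,\qquad \ell^2=\hbar T,\qquad \varepsilon=\frac{\ell^2}{\sqrt D}\ \ge\hbar. \tag{3}$$
For $D\le\hbar$, $\varepsilon$ is of order $\hbar^2D^{-3/2}$.

We make three remarks.

(i) The class (1) contains coupled, driven double wells that are quartic on any prescribed bounded interval and harmonic far away. Nothing is assumed about mixing or about the statistics of the curvature.

(ii) Throughout, $X$ is the observed set of sites. The constants $C$ depend only on $K$, $d$ and $|X|$.

(iii) In the proofs we may assume that all derivatives of $U_Z$ are bounded. Mollification preserves our bounds and changes $\rho(t)$ by at most $2t\|\delta V\|_\infty/\hbar$ in trace norm, so it can be removed at the end.

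## III. Semiclassical dynamics

### A. The classical path

Define $u\ge v\ge0$ by $\hbar(u\pm v)^2=2D/\hbar\pm\gamma/2$. Then
$$\hbar^2(u^2+v^2)=2D,\qquad4\hbar uv=\gamma,\qquad\hbar^2u^2\ge D. \tag{4}$$
Let $Jz=(p,-x)$ and $L=uz+ivJz$. Expanding in $a_j$ and $a_j^\dagger$ shows that the dissipator in (2) equals $\sum_{r=1}^{2N}\mathcal D[L_r]$. Hence $\rho=\mathbb E|\psi\rangle\langle\psi|$, where
$$d\psi=\Big(-\frac i\hbar H-\frac12\sum_rL_r^\dagger L_r\Big)\psi\,dt+\sum_rL_r\psi\,dY_r \tag{5}$$
and the record $Y$ is a standard Wiener process.

We use the regularity theorem of Fagnola and Mora [15]. Suppose the coefficients of (5) are bounded relative to a positive operator $\mathsf C$, and the Heisenberg generator satisfies $\mathcal L(\mathsf C^2)\le{\rm const}\,(1+\mathsf C^2)$ on bounded time intervals. Then (5) has a unique solution with $\mathbb E\|\mathsf C\psi\|^2$ locally bounded, and $\|\psi\|^2$ is a martingale. By remark (iii) this applies to every power of $1+|z|^2$. For Schwartz initial vectors all moments below are therefore finite, and Itô's formula may be averaged.

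For an operator $A$ depending on the record, put $\langle A\rangle=\mathbb E\langle\psi,A\psi\rangle$. Itô's formula for $\langle A\rangle$ contains the Lindblad term, the drift of $A$, and cross terms $L_r^\dagger A_r+A_rL_r$. Here $A_r$ is the coefficient of $dY_r$ in $dA$. Since $L_r$ is linear, the cross term has the exact symbol $(2uz_r-\hbar v\,\partial_{z_r})A_r$.

This gives a rule for computing $d\langle A\rangle/dt$. Apply to the symbol of $A$ the generator of the classical system
$$dz=F(z)\,dt-\hbar v\,d\xi+\hbar u\,d\xi',\qquad dY=2uz\,dt+d\xi,\qquad F=(p,-\nabla V)-\frac\gamma2z, \tag{6}$$
but keep the potential term as the commutator $(i/\hbar)[V,A]$. The Wiener processes $\xi$ and $\xi'$ are independent.

Our classical path $\beta$ is steered by the record with a gain $\lambda\ge0$:
$$d\beta=F(\beta)\,dt+\frac\lambda{2u}(dY-2u\beta\,dt). \tag{7}$$
Set $e=z-\beta$, $h_j=e_{x_j}^2+e_{p_j}^2\ge\hbar$, $m_j=\langle h_j^2\rangle$ and $m=\max_jm_j$. Under (6) and (7), $e$ is damped at rate $\lambda+\gamma/2$ and has noise intensity
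$$\Sigma=\Big(\hbar v+\frac{\lambda}{2u}\Big)^2+\hbar^2u^2\le2D+\hbar\lambda+\frac{\lambda^2\hbar^2}{4D}.$$
The symbol of $h_j^2$ is $|e_j|^4-\hbar^2$. Damping and noise therefore contribute at most $-4\lambda m_j+8\Sigma\langle h_j\rangle$ to $\dot m_j$.

The Hamiltonian part contributes $\langle h_jg_j+g_jh_j\rangle$, where $g_j$ is the anticommutator
$$g_j=\{e_{p_j},\ e_{x_j}-\partial_jV(x)+\partial_jV(\beta)\}.$$
The Hessian is bounded, so
$$\|g_j\psi\|\le C\sum_k\|e_{x_k}e_{p_j}\psi\|+C\hbar\|\psi\|\le C\sum_k\|h_k\psi\|,$$
where $k$ runs over $j$ and its neighbours. Thus, with a constant $C_0\ge1$,
$$\dot m_j\le-4\lambda m_j+8\Sigma\sqrt{m_j}+C_0m. \tag{8}$$
We choose $\lambda=C_0+D/\hbar$. Then $\Sigma/\lambda\le C\ell^2$, and the upper derivative of $m$ is at most $-2\lambda m+16\Sigma^2/\lambda$. Hence
$$m(t)\le e^{-2(t-s)}m(s)+C\ell^4,\qquad t\ge s. \tag{9}$$
Every oscillator thus stays within a distance of order $\ell$ of the path, whatever the value of $N$.

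### B. The equation for the fluctuations and the critical width

Fix a set $B$ of sites and a starting time $t_0$. Let $V''_{BB}$ be the corresponding block of the Hessian, and put
$$M=\begin{pmatrix}0&1\\-V''_{BB}(\beta)&0\end{pmatrix}.$$
We define a centre $\alpha$ and a covariance matrix $\sigma$ by $\alpha(t_0)=\beta_B(t_0)$, $\sigma(t_0)=\hbar/2$ and
$$d\alpha=\big[F_B(\beta)+(M-\tfrac\gamma2)(\alpha-\beta_B)\big]dt+(2u\sigma-\hbar v)(dY_B-2u\alpha\,dt), \tag{10}$$
$$\dot\sigma=M\sigma+\sigma M^{\mathsf T}+u^2(\hbar^2-4\sigma^2). \tag{11}$$
The terms containing $M$ describe amplification by the curvature, as in [2]. The last term stops this growth.

A positive matrix $\sigma$ is the covariance of a pure Gaussian state exactly when $\sigma=\frac{\hbar^2}4J^{\mathsf T}\sigma^{-1}J$. Both sides of this identity solve (11), so it persists in time. In particular, the eigenvalues of $\sigma$ come in pairs with product $\hbar^2/4$.

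Let $\Lambda=1+\max_j\sum_{Z\ni j}\sup\|V_Z''\|$, so that $\|M+M^{\mathsf T}\|\le\Lambda$. The largest eigenvalue $s$ of $\sigma$ obeys $\dot s\le\Lambda s+u^2(\hbar^2-4s^2)$. The solution is therefore global, and for every record
$$\sigma_-\le\sigma\le\sigma_+,\qquad\sigma_+=\frac\hbar2+\frac\Lambda{4u^2},\qquad\sigma_-=\frac{\hbar^2}{4\sigma_+}\ge\Big(\frac\Lambda D+\frac2\hbar\Big)^{-1}. \tag{12}$$
Here $\sigma_-$ is the squared critical width and $\sigma_+$ limits the expansion of a packet. For $V=-x^2/2$ the stationary solution of (11) attains $\sigma_+$ to within $\hbar/2$.

### C. Decay of the non-Gaussian part

Let $\phi$ be the pure Gaussian state with centre $\alpha$ and covariance $\sigma$, and put $w=z_B-\alpha$. The operator
$$\mathcal N=\tfrac14\,w\cdot\sigma^{-1}w-\tfrac12|B|$$
counts the quanta above $\phi$. Write $w_r=b_r+b_r^\dagger$, where $b_r$ is linear in $w$ and annihilates $\phi$.

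An orthogonal symplectic matrix diagonalizes $\sigma$. Let the eigenvalue pairs be $s_i,s_i'$, and let $n_i$ be the corresponding number operators. Then
$$\sum_rb_r^\dagger b_r=\sum_i(s_i+s_i')\,n_i=\frac14\Big(|w|^2+\frac{\hbar^2}4|\sigma^{-1}w|^2-2\,{\rm tr}\,\sigma\Big)\ \ge\ \hbar\mathcal N, \tag{13}$$
because $s_i+s_i'\ge\hbar$.

The force omitted from (10) is $-f$, where for $j\in B$
$$f_j=\partial_jV(x)-\partial_jV(\beta)-\sum_{k\in B}\partial_j\partial_kV(\beta)\,e_{x_k}.$$
Using $4\hbar uv=\gamma$, Eqs. (6) and (10) give
$$dw=\big[(M-4u^2\sigma)w-(0,f)\big]dt-2u\sigma\,d\xi+\hbar u\,d\xi'.$$

We now apply the rule of Sec. III A to $\mathcal N$. Since $\mathcal N$ is quadratic, its commutator with $V$ is given exactly by the Poisson bracket. The terms containing $M$ cancel against those from (11). The other terms not containing $f$ add up to
$$\tfrac14\Big[-4u^2|w|^2-\hbar^2u^2|\sigma^{-1}w|^2+4u^2\,{\rm tr}\,\sigma+\hbar^2u^2\,{\rm tr}\,\sigma^{-1}\Big].$$
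As $\hbar^2\,{\rm tr}\,\sigma^{-1}=4\,{\rm tr}\,\sigma$, this equals $-4u^2\sum_r b_r^\dagger b_r$ by (13).

The omitted force contributes $-\sum_j{\rm Re}\langle f_j\,\partial_{p_j}\mathcal N\rangle$. Now $i\hbar\,\partial_{p_j}\mathcal N=[x_j,\mathcal N]=2b_{x_j}-w_{x_j}$, and $\langle f_jw_{x_j}\rangle$ is real. We obtain the exact balance
$$\frac{d\langle\mathcal N\rangle}{dt}=-4u^2\sum_r\langle b_r^\dagger b_r\rangle-\frac2\hbar\sum_{j\in B}{\rm Im}\langle f_jb_{x_j}\rangle. \tag{14}$$
The last term is at most $2u^2\sum\langle b_r^\dagger b_r\rangle+\sum\langle f_j^2\rangle/(2u^2\hbar^2)$. By (4) and (13),
$$\boxed{\ \frac{d\langle\mathcal N\rangle}{dt}\le-\frac{2D}\hbar\langle\mathcal N\rangle+\frac1{2D}\sum_{j\in B}\langle f_j^2\rangle.\ } \tag{15}$$
No rate of instability appears in this inequality, and its constants do not depend on $N$.

### D. A bound for all times and all sizes

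Let $\Delta_X(t)$ be the trace-norm distance from the reduced state $\rho_X(t)$ to the mixtures of Gaussian states with covariances between $\sigma_-$ and $\sigma_+$. The Wigner function of such a mixture is a probability measure convolved with a Gaussian of variance $\sigma_-$.

**Theorem 1.** *Suppose that either $\rho(0)$ is a mixture of coherent states and $t\ge0$, or $\rho(0)$ is any state with $\max_j{\rm Tr}\,\rho(0)(x_j^2+p_j^2)^2\le E$ and $t\ge\tau+\log(E/\hbar^2)$.*

*(a) On a graph of dimension $d$,*
$$\Delta_X(t)\le C\,\varepsilon\,T^{(d+1)/2}\log^{d/2}(1/\hbar).$$

*(b) On every graph of degree at most $K$, $\ \Delta_X(t)\le C\hbar/D$.*

*Proof.* Put $t_0=\max(0,t-\tau)$. For a coherent state let $\beta(0)$ be its centre, so that $m(0)=\hbar^2$. Mixtures follow by convexity. For a general state let $\beta(0)=0$. We approximate it by its normalized projections onto finitely many oscillator levels, for which eventually $m(0)\le2E$. In both cases (9) gives $m\le C\ell^4$ from $t_0$ onwards.

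At time $t_0$ we have $\mathcal N\le\sum_{j\in B}h_j/2\hbar$, so $\langle\mathcal N\rangle\le C|B|T$. If $t<\tau$, this initial value is zero. Since $e^{-2D\tau/\hbar}\le\hbar^2$, Eq. (15) gives
$$\langle\mathcal N(t)\rangle\le C|B|T\hbar^2+\frac\hbar{4D^2}\sup_{[t_0,t]}\sum_{j\in B}\langle f_j^2\rangle. \tag{16}$$

Any state $\omega$ of $B$ satisfies
$$\big\|\omega-|\phi\rangle\langle\phi|\big\|_1\le2\big(1-\langle\phi,\omega\phi\rangle\big)^{1/2}\le2({\rm Tr}\,\omega\mathcal N)^{1/2}.$$
We apply this to the normalized reduced state of $\psi$ and average with the weight $\|\psi\|^2$. Marginals of $\phi$ inherit (12). Hence, for $X\subset B$,
$$\Delta_X(t)\le2\langle\mathcal N(t)\rangle^{1/2}. \tag{17}$$

For (b), take $B=X$. The bounded Hessian gives $\langle f_j^2\rangle\le C\ell^2$, so $\langle\mathcal N\rangle\le CT\hbar^2/D^2$. This proves (b) for $D\ge\hbar$, and otherwise (b) is trivial.

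For (a) we may assume $\varepsilon\le1$, and hence $\ell\le1$. Let $B$ consist of the sites within distance $R=\lceil C_1\tau\rceil$ of $X$. Let $\zeta$ solve $\dot\zeta=F(\zeta)$ with $\zeta(t_0)=\beta(t_0)$. From $t_0$ onwards, replace each $V_Z$ that meets both $B$ and its complement by its first-order Taylor polynomial at $\zeta$. Call the new potential $V'$. Appendix A shows that, for $C_1$ large enough, this changes $\rho_X(t)$ by at most $C\hbar$.

Given the record up to $t_0$, the potential $V'$ belongs to the class (1), and its Hessian obeys the same bound. Equations (8)–(17) therefore hold for it, after averaging over that record. Now $B$ is decoupled from the other sites, so Taylor's theorem gives $|f_j|\le C\sum_ke_{x_k}^2$, with $k$ equal or adjacent to $j$. Thus $\langle f_j^2\rangle\le C\ell^4$, and (16) yields
$$\langle\mathcal N(t)\rangle\le C|B|\,T\varepsilon^2.$$
Since $|B|\le C\tau^d$ and $\hbar\le\varepsilon$, part (a) follows from (17). ∎

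We note two consequences.

(i) At fixed $\gamma>0$ and $\bar n\ge0$ the error on a lattice is $O(\hbar^{1/2}\log^{d/2}\hbar^{-1})$. It covers steady and periodic states with finite fourth moments. At zero temperature the error still vanishes if $\gamma=\hbar^c$ with $0\le c<1/(d+4)$.

(ii) We may take $B$ to be the whole graph and $t_0=0$. For coherent initial states, (15) then puts the full state within $C\varepsilon\sqrt{N\min(t,T)}$ of a Gaussian mixture, with $C$ depending only on $K$. For $D\le\hbar$, the corresponding bound of [3], which does not assume local interactions, is $C\varepsilon N^{3/2}t$.

## IV. An illustration: the exponents are optimal

In Theorem 1(a), $\varepsilon^2$ bounds the rate per site at which non-Gaussian quanta are created. The factor $T^{d+1}$ is the space-time volume from which they can reach $X$ before they decay. We now build a system that collects them from almost this whole volume.

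### A. The model

Take $\gamma=0$ and $D=\hbar^a$ with $1<a\le2$. Every oscillator starts in the coherent state at the origin. Fix $\nu$ with $\frac12<\nu<\min(\frac a2,\frac23)$. Let $P$ and $\Pi$ be integer powers of $2$ with
$$\hbar^\nu\le P<2\hbar^\nu,\qquad\sqrt\hbar\le\Pi<2\sqrt\hbar,$$
and put $k=P/\hbar$ and $t_*=\hbar/P^2$. Writing $c$ for small positive constants, we have
$$\frac{\sqrt D}{P}=O(\hbar^c),\qquad\frac P{\sqrt\hbar}=O(\hbar^c),\qquad t_*\le\hbar^{-1/3},\qquad Dt_*=O(\hbar^{1+c}). \tag{18}$$
The whole evolution will last at most $t_*$. We also fix an amplitude $\theta$ with $e^{-\log^2\hbar}\le\theta\le\hbar^2/P^3$, and set $q=\theta^2/4$. Note that $\theta\to0$ with $\hbar$.

We call a number *negligible* if it is $O(\exp(-\hbar^{-c}))$. We call an observable *small* if it is $O(\hbar^c)$ except with negligible probability. Two facts will be used repeatedly.

(i) *Gates.* Any fixed symplectic map of one or two oscillators is produced in finite time by a piecewise constant quadratic potential. To see this, consider the Hamiltonians $\frac12(|p|^2+x\cdot Ax)$ in which $A$ has eigenvalues in $\{1,4\}$. Their flows are periodic, so inverses are reached in positive time. Their span contains $|p|^2$ and all quadratic forms in $x$. These generate the symplectic Lie algebra, so the flows generate the group.

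We use only finitely many gates. The reservoir adds to each an independent Gaussian displacement with covariance between $cD$ and $CD$. An *idle* oscillator performs one full harmonic period during a step, so it receives only this displacement.

(ii) *Replacement.* Let $\rho^0$ evolve under another potential $V^0$ from the same initial state. Duhamel's formula gives
$$\|\rho-\rho^0\|_1\le\frac2\hbar\int\big({\rm Tr}\,\rho^0(s)\,|V-V^0|^2\big)^{1/2}ds. \tag{19}$$
Below, $V=V^0$ outside a set of negligible $\rho^0$-probability. The difference is either bounded or has bounded moments in each local term. The right side is then negligible.

Fix a small constant $\eta$, and a multiple $\kappa\in[1,2]$ of $2\pi\hbar/\Pi$. We need three bounded smooth functions, with derivatives bounded uniformly in $\hbar$:

- $\chi(x)$ equals $0$ for $|x|\le\frac13$ and $1$ for $|x|\ge\frac12$;
- $\bar x$ equals $x$ for $|x|\le3$;
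- $\check x$ has period $\kappa$ and equals $x$ for $|x|\le(1-\eta)\kappa/2$.

The potential $S(x,y)=\pi^2(x+y)^2+\frac14\pi^2(x-y)^2$ has normal frequencies $2\pi$ and $\pi$, so it swaps two oscillators in unit time. The force $g(s)=2\pi\sin2\pi s$, acting for unit time, displaces a free particle by $1$ and leaves its momentum unchanged.

A *cell* has five oscillators: a source (1), a herald (2), a pointer (3), a store (4) and a marker (5). The last three form the *register*. Apart from the terms listed below, the marker is free and the others are idle. With $n_0=\lceil\hbar^{-\delta}\rceil$ and $\delta>0$ small, one *cycle* has six stages.

1. Apply $(x,p)\mapsto(2x,p/2)$ to oscillators 1 and 2, $n_0$ times.
2. For unit time, let 1 and 2 move in the potential $\hbar\theta\cos kx_1\cos kx_2$ alone.
3. Repeat the inverse of the gate in stage 1 until $p_1$ has been multiplied by $\Pi/P$ and $p_2$ by $1/P$.
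4. Apply $x_3\mapsto x_3+p_2$, $x_2\mapsto x_2+p_3$.
5. For unit time, let 1 and 3 be free, and add
$$\chi(x_3)\big[S(\check x_1,\bar x_4)-2\pi^2\bar x_4^2-g(s)\bar x_5\big]. \tag{20}$$
6. Apply to 2 and 3 the gate that undoes the free motion of 3 and stage 4.

Since $k\ge1$ and $\hbar\theta k^3\le1$, this potential belongs to the class (1) with $K$ independent of $\hbar$.

### B. The effect of one cycle

We first show that stage 1 erases the memory of oscillators 1 and 2. Take a bounded observable of the register at the end of a cycle, and evolve it back to the end of stage 1. The result $O$ is invariant under translation of $x_1$ by $\kappa\Pi/P$ and of $x_2$ by $2\pi/k$, because every later stage respects these translations.

On each of the two oscillators, stage 1 acts as
$$(x,p)\mapsto(2^{n_0}x+\xi_x,\ 2^{-n_0}p+\xi_p).$$
The Gaussian noise $\xi_p$ has variance $s_0^2$ of order $D$. Given $\xi_p$, the variance of $\xi_x$ is at least $cD4^{n_0}$. So $\xi_x$ is uniform modulo the period, up to a negligible error in total variation. We may thus replace $O$ by its average over translations. This average is a function of $p_1,p_2$ with values in the register operators.

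Dropping the term $2^{-n_0}p$ then costs at most $C2^{-n_0}\langle|p|\rangle/s_0$. The nonlinear forces are bounded, so one cycle takes $\langle p_i^2\rangle^{1/2}$ to at most $(C/P)(2^{-n_0}\langle p_i^2\rangle^{1/2}+1)$ for $i=1,2$. These moments therefore stay below $C/P$, and the cost is negligible.

Up to a negligible error, every cycle thus applies one and the same channel $\Phi$ to the register. To compute $\Phi$, put oscillators 1 and 2 at the end of stage 1 in independent minimum-uncertainty packets $\varphi_1,\varphi_2$. These have mean momentum zero, momentum variance $s_0^2$, and centres uniform over the periods.

For each realization of the noise, stage 2 is unitary. In the interaction picture $x$ becomes $x+sp+O(\sqrt D)$. Replacing this by $x$ in $e^{\pm ikx}\varphi_i$ costs $O(k\sqrt D+\hbar k^2)=o(1)$. The Dyson series therefore gives, in mean square, the final vector
$$\mathcal U\Big[\varphi_1\varphi_2-\frac{i\theta}2\big(\sqrt2\cos kx_1\,\varphi_1\big)\big(\sqrt2\cos kx_2\,\varphi_2\big)+o(\theta)\Big]. \tag{21}$$
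Here $\mathcal U$ is free motion followed by a random displacement of order $\sqrt D$. The two factors in parentheses are superpositions of momenta near $\pm P$, normalized up to a negligible error. Free motion changes them by only $O(P^2/\hbar)$.

The observable at the end of stage 2 is invariant under all translations of $x_2$, so it commutes with $p_2$. We may therefore split the state according to whether $|p_2|\le P/5$.

*The part with $|p_2|\le P/5$* has weight $1-q+o(q)$. Suppose the pointer starts in a centred Gaussian state with covariance $O(\hbar)$. If (20) is omitted, then during stage 5 $x_3$ equals $p_2/P$ plus a small term, where $p_2$ is the value after stage 2. So $\chi(x_3)=0$ except with negligible probability, and (19) allows the omission. The register then undergoes a channel $\Phi_0$ made of noise and free motion of the marker. Consequently
$$\Phi\omega=\Phi_0\omega+O(q) \tag{22}$$
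for every register state $\omega$ with such a pointer.

Call the states $\omega_i^0=\Phi_0^i\omega(0)$ *empty*. Up to time $t_*$, their pointer and store have covariance $\hbar/2+O(Dt_*)$. Their marker has variance $O(\hbar t_*^2+Dt_*^3)=O(\hbar^{1/3})$. All their coordinates are small.

*The part with $|p_2|>P/5$* is, up to $o(q)$, $q$ times the product of the two superpositions in (21), randomly displaced. After stage 3, the centre $x_0$ of oscillator 1 is uniform on $[-\kappa/2,\kappa/2]$. Its width is $O(P\sqrt{\hbar/D}+\sqrt D)=O(\hbar^c)$, because $a\le2$ and $\nu>\frac12$. We discard the centres with $|x_0|>(1-2\eta)\kappa/2$, which have probability $2\eta$.

Let the register be empty. In (20) replace $\chi$ by $1$, and $\check x,\bar x$ by $x$. Under this quadratic potential, up to small terms,
$$x_{1}=\tfrac12x_0(\cos2\pi s+\cos\pi s),\quad x_{4}=\tfrac12x_0(\cos2\pi s-\cos\pi s),\quad x_3=\pm1,\quad0\le x_5\le1.$$
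The tails are Gaussian, since for each realization of the noise the vector is a sum of four Gaussians. Hence (19) justifies the replacement. The source is swapped into the store, and the marker moves by $1$.

Let $\Phi_1$ be the resulting channel, averaged over the retained centres. For empty $\omega$ and small $\hbar$,
$$\Phi\omega=(1-q)\Phi_0\omega+q\,\Phi_1\omega+O(\eta q). \tag{23}$$
The constants in (22) and (23) are absolute.

Call the states $\Phi_0^{i-j}\Phi_1\omega^0_{j-1}$ *full*. Their pointer is as in an empty state, and their marker is at $1$ up to a small term. Their store holds a mixture over $x_0$ of the vectors
$$\sqrt2\cos(\Pi x/\hbar)\,\varphi, \tag{24}$$
randomly displaced. The Gaussian packet $\varphi$ has momentum variance $s_0^2\Pi^2/P^2=o(\hbar)$. The displacement has covariance $O(D\Pi^2/P^2+Dt_*)=o(\hbar)$.

We now iterate, using (23) on the empty part and (22) on the full part. The $i$-th cycle adds an error $O(\eta q+iq^2)$. After $n_c$ cycles the register is in the state
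$$(1-n_cq)\,\omega^0_{n_c}+q\sum_{j=1}^{n_c}\Phi_0^{n_c-j}\Phi_1\omega_{j-1}^0+O(\eta n_cq+n_c^2q^2). \tag{25}$$

### C. Collecting the superposition at one site

Run $n_s$ cells independently, and put $\mu=n_sn_cq\le1$. Expand the tensor power of (25). Up to $O(\eta\mu+\mu^2)$, all registers are empty with probability $1-\mu$, and exactly one is full with probability $\mu$.

Arrange the cells in a rooted tree. Two oscillators are adjacent when their cells coincide or share an edge. We treat the levels of the tree in turn, deepest first, for unit time each. For every cell on the current level we add
$$\chi(x_5)\big[S(\bar x_4,\bar x_4')-2\pi^2(\bar x_4^2+\bar x_4'^2)-g(s)\bar x_5'\big], \tag{26}$$
where primes refer to its parent.

Suppose at most one register is full. By (19) we may then set $\chi=1$ on the edge leaving the marked cell of this level, if there is one, and drop the bars on that edge. On all other edges we may set $\chi=0$. Each step thus moves the stored state to the parent and marks the parent. In the end the store of the root holds (24) in the full case. In the empty case it holds a centred Gaussian state of momentum variance at least $\hbar/2$.

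To detect negativity, put $G(p)=\exp(-p^2/\eta^2\hbar)$ and
$$\mathcal W=G(p)-\tfrac12\big(e^{i\Pi x/\hbar}\,G(p)\,e^{i\Pi x/\hbar}+{\rm h.c.}\big).$$
Then $\|\mathcal W\|\le2$, and its Weyl symbol is $G(p)\,[1-\cos(2\Pi x/\hbar)]\ge0$. So $\langle\mathcal W\rangle\ge0$ in every state with a nonnegative Wigner function.

In the empty case $\langle\mathcal W\rangle\le2\langle G\rangle\le2\eta$. In the state (24) the momenta are $\pm\Pi+o(\sqrt\hbar)$, and therefore
$$\langle\mathcal W\rangle=G(\Pi)-\tfrac12G(0)+o(1)\le-\tfrac13$$
for $\eta\le\frac12$ and small $\hbar$. The random displacement is included in the $o(1)$, since a displacement by $o(\sqrt\hbar)$ changes $\mathcal W$ by $o(1)$ in norm. Altogether,
$$\langle\mathcal W\rangle\le2\eta-\frac\mu3+C(\eta\mu+\mu^2). \tag{27}$$

Fix a small absolute constant $\mu_0$, and then $\eta$ much smaller than $\mu_0$. If $\mu\to\mu_0$, the right side is eventually below $-\mu_0/4$. The root store is then at distance at least $\mu_0/8$ from every Wigner-positive state. It remains to achieve $\mu\to\mu_0$ within the time $t_*$.

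*Lattices.* Take $\theta=\hbar^2/P^3$, so that $q$ is of order $\hbar^{4-6\nu}$. Let $n_c=\lfloor(\mu_0/q)^{1/(d+1)}\rfloor$. Place $n_s=n_c^d$ cells on a cube in $\mathbb Z^d$, with a spanning tree of depth at most $dn_c$. The total time is $O(n_c\hbar^{-\delta})$. For small $\delta$ this is less than $t_*$ provided
$$\frac{4-6\nu}{d+1}<2\nu-1,\qquad\text{that is,}\qquad2\nu>\frac{d+5}{d+4}.$$
Such a $\nu$ exists whenever $a>(d+5)/(d+4)$.

*Binary trees.* Take $\theta=e^{-\log^2\hbar}$, $n_c=1$ and $n_s=\lfloor\mu_0/q\rfloor$. The depth is $O(\log^2\hbar)$, so the time suffices if $\delta<2\nu-1$. Moreover $\hbar\theta k^j$ stays bounded for every $j$.

We have proved the following result.

**Theorem 2.** *There is an absolute constant $\Delta_0>0$ with the following properties. Let $\gamma=0$ and $D=\hbar^a$, and let the initial state be the coherent state at the origin.*

*(a) For every integer $d\ge0$ there is a $K$ such that, if $(d+5)/(d+4)<a\le2$ and $\hbar$ is small enough, some system (1) of dimension $d$ has the following behaviour. At a time $t\le\hbar^{-1/3}$, the state of one oscillator is at trace-norm distance at least $\Delta_0$ from every state with a nonnegative Wigner function.*

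*(b) For $1<a\le2$ the same holds on a graph of bounded degree, with the derivatives of $U_Z$ of every order bounded uniformly in $\hbar$.*

There is no conflict with [3] when $a<4/3$, because $N^{3/2}t\varepsilon$ is large in these examples.

## V. Summary and conclusions

We have bounded the error of a Gaussian theory of quantum noise for the exact master equation (2). Our conclusions are as follows.

(i) The curvature-driven description proposed in [2] for early times has a local counterpart, Eqs. (10) and (11), whose error is uniform in time and in the number of degrees of freedom.

(ii) The critical width and the limit to expansion take the rigorous form (12). They are set by the curvature and by the reservoir. The upper limit applies to each packet, and does not restrict the spread of the packet centres.

(iii) For the class (1) in dimension $d$, the threshold for local classicality at all times is $D\sim\hbar^{(d+5)/(d+4)}$. The exponent is $5/4$ for a bounded number of oscillators, and $6/5$, $7/6$ and $8/7$ in one, two and three dimensions.

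(iv) On general networks of bounded degree the threshold is $D\sim\hbar$, however smooth the potential.

Optimality here refers to the exponent, and to the class as a whole. The examples have no friction and, like that of [6], use Hamiltonians that depend on $t$ and $\hbar$. The lattice example has only three uniformly bounded derivatives. The optimal exponent for uniformly smooth potentials in finite dimension is not determined here.

## Appendix A. Removing the couplings at the boundary

We show that replacing $V$ by $V'$ changes $\rho_X(t)$ by at most $C\hbar$.

Let $A_0$ be a self-adjoint observable of $X$ with $\|A_0\|\le1$. Let $A$ be its average over Gaussian displacements of $X$ with standard deviation $\hbar^2$. Up to a phase, a displacement by $y$ is $\exp(\pm iy\cdot Je/\hbar)$. By (9), the expectations of $A$ and $A_0$ therefore differ by at most $C\hbar\ell\le C\hbar$, for either potential.

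Put $\partial_{x_j}=\frac i\hbar[p_j,\cdot]$ and $\partial_{p_j}=-\frac i\hbar[x_j,\cdot]$. These derivatives of $A$ have norm at most $\hbar^{-2}$, and they vanish for $j\notin X$.

Nazarov and Peller [16] proved that, for $f$ in the Besov space $B^1_{\infty,1}(\mathbb R^n)$ and commuting self-adjoint $n$-tuples $\mathbf x$ and $\mathbf y$,
$$\|f(\mathbf x)-f(\mathbf y)\|\le c_n\|f\|_{B^1_{\infty,1}}\max_k\|x_k-y_k\|.$$
This space contains the bounded functions with two bounded derivatives. For bounded self-adjoint $O$, take $y_k=e^{isO}x_ke^{-isO}$ and let $s\to0$. This gives
$$\|[f(x_Z),O]\|\le C\max_{k\in Z}\|[x_k,O]\|\qquad\text{for }f=U_Z\text{ and }f=\partial_jU_Z. \tag{A1}$$

Let $A(s)$ be $A$ evolved backwards from $t$ to $s$ with the original Heisenberg generator $\mathcal L$. Then
$$-\frac{d}{ds}\partial_{p_j}A=\Big(\mathcal L-\frac\gamma2\Big)\partial_{p_j}A+\partial_{x_j}A,\qquad-\frac d{ds}\partial_{x_j}A=\Big(\mathcal L-\frac\gamma2\Big)\partial_{x_j}A+\frac i\hbar[\partial_jV,A].$$
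These equations hold in Duhamel form with finite norms. This follows from the Dyson series in the bounded operator $\sum_Z U_Z$, since the quadratic evolution only mixes the derivatives linearly.

Define
$$\Theta(s)=\max_j\ e^{\min({\rm dist}(j,X),R)}\big(\|\partial_{x_j}A(s)\|+\|\partial_{p_j}A(s)\|\big).$$
The evolution contracts the operator norm, and by (A1) each site is coupled only to its neighbours. Hence $\Theta(s)\le2\hbar^{-2}+C\int_s^t\Theta$, and Gronwall's inequality gives
$$\|[x_j,A(s)]\|\le2\hbar^{-1}e^{C\tau-R}\qquad\text{if }{\rm dist}(j,X)\ge R. \tag{A2}$$

Up to a constant, $V-V'$ is a sum of at most $CR^d$ terms
$$\tfrac12(x-\zeta)\cdot Q_Z''(x-\zeta)+U_Z(x)-\nabla U_Z(\zeta)\cdot x.$$
Each involves only sites at distance at least $R$ from $X$.

The forces of $V$ and $V'$ agree on $\zeta$, so $\zeta$ solves (7) for $V'$ with $\lambda=0$. Equation (8), with $\Sigma=2D\le2$, then gives $\langle(x_j-\zeta_j)^2\rangle\le Ce^{C\tau}$ along the modified evolution.

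By Duhamel's formula, (A1) and (A2), the two expectations of $A$ differ by at most
$$\frac1\hbar\int_{t_0}^t\big|\langle[V-V',A(s)]\rangle\big|\,ds\le C\tau R^d\,\hbar^{-2}e^{C\tau-R},$$
where the average is taken in the modified evolution. Since $\tau\ge\log(1/\hbar)\ge1$, this is at most $C\hbar$ for $R=\lceil C_1\tau\rceil$ with $C_1$ large. Taking the supremum over $A_0$ completes the proof.

## References

1. W. H. Zurek and J. P. Paz, Phys. Rev. Lett. **72**, 2508 (1994).
2. B. C. Bag, S. Chaudhuri, J. Ray Chaudhuri and D. S. Ray, *A semiclassical theory of quantum noise in open chaotic systems*, arXiv preprint (November 1998).
3. F. Hernández, D. Ranard and C. J. Riedel, *Ehrenfest's theorem beyond the Ehrenfest time*, arXiv:2306.13717.
4. F. Hernández, D. Ranard and C. J. Riedel, *Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians*, arXiv:2307.05326.
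5. J. Galkowski and M. Zworski, with Z. Huang, arXiv:2403.09345; Z. Li, arXiv:2408.16953; H. F. Smith, arXiv:2601.04489.
6. F. Hernández, D. Ranard and C. J. Riedel, *The threshold for quantum-classical correspondence is $D\sim\hbar^{4/3}$*, arXiv:2512.17623.
7. G. González-García, A. V. Gorshkov, J. I. Cirac and R. Trivedi, *Dynamical complexity of non-Gaussian many-body systems with dissipation*, arXiv:2502.05658.
8. I. Layton, T. Sagawa and K. Funo, *Fundamental bound on Wigner negativity generation from environmental collisions*, arXiv:2610.32315.
9. T. Bhattacharya, S. Habib and K. Jacobs, Phys. Rev. Lett. **85**, 4852 (2000).
10. A. C. Doherty and K. Jacobs, Phys. Rev. A **60**, 2700 (1999).
11. L. Diósi, Phys. Lett. A **132**, 233 (1988); J. Halliwell and A. Zoupas, Phys. Rev. D **52**, 7294 (1995).
12. J.-P. Gauthier, H. Hammouri and S. Othman, IEEE Trans. Autom. Control **37**, 875 (1992).
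13. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, H. Raz, B. Schlein and R. Sims, Commun. Math. Phys. **286**, 1073 (2009).
14. A. L. Migdall, D. Branning and S. Castelletto, Phys. Rev. A **66**, 053805 (2002).
15. F. Fagnola and C. M. Mora, *Stochastic Schrödinger equations and applications to Ehrenfest-type theorems*, arXiv:1207.2939, Sec. 2.
16. F. Nazarov and V. Peller, *Functions of perturbed $n$-tuples of commuting self-adjoint operators*, arXiv:1308.5147.
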